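# Dense Orbits of Coble's Cremona Action in Dimensions Three and Higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Weyl group of the tree $T_{2,m+1,n-m-1}$ acts birationally on the configurations of $n$ points in complex projective $m$-space. We show that for $m\ge3$ and $n\ge m+5$ a residual set of configurations have orbits that are dense in the classical topology, provided $(m,n)$ is not one of four small pairs. Hence Cremona equivalence has no continuous invariants in this range. The proof combines elliptic difference Painlevé dynamics at a torsion step with a degeneration of a single reflection.

*Key words:* Cremona action; point configurations; elliptic difference Painlevé equation; Halphen surfaces; topological transitivity

*Mathematics Subject Classification:* 14E07; 14J50; 37F80

## 1 Introduction

A classical construction attaches a Weyl group action to the space of $n$ ordered points in $\mathbb P^m=\mathbb P^m(\mathbb C)$, taken modulo projective transformations. One may permute the points, and one may apply the standard Cremona transformation centered at $m+1$ of them. These operations generate a birational action of the Weyl group $W$ of the tree $T_{2,m+1,n-m-1}$, known as the Cremona action [6, 7]. All elements of $W$ are defined at the *Cremona general* configurations, which form the complement of countably many hypersurfaces. For the affine trees, the translations in $W$ yield elliptic difference Painlevé equations [11, 13, 14].

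Earlier work has dealt mainly with stabilizers and with special orbits. The symmetries of generic configurations were studied by Hirschowitz [10] in the plane, and by Gachet [9] for eight points in $\mathbb P^3$. Cantat and Dolgachev [4] classified the finite orbits in the plane, by methods specific to surfaces. For all $m$ and $n$, the action becomes linear on the configurations lying on an elliptic normal curve [11], and configurations on invariant curves have been used to construct pseudo-automorphisms [2].

These results do not say how large a typical orbit is. Can a general configuration be brought arbitrarily close to any other by Cremona transformations centered at its own points? We know of no answer in the literature for an indefinite tree with $m\ge3$ and $n\ge m+5$. (These inequalities set aside the configurations on a line or in a plane and their Gale transforms, which we do not treat.) Our main result answers the question in all but three cases.

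**Theorem.** *Assume*
$$m\ge3,\qquad n\ge m+5,\qquad (m,n)\notin\{(3,8),(3,9),(4,9),(4,10)\}.\tag{1.1}$$
*Then the Cremona general configurations whose $W$-orbit is dense in the classical topology form a residual set.*

For the affine pair $(3,8)$ the conclusion is false. We have not been able to decide the other three excluded pairs, cf. Section 6.

It is convenient to work with matrices. Put $a=n-m-1$ and $b=m+1$. Take $b$ of the points as coordinate points, and list the others as the rows of an $a\times b$ matrix $x$. This matrix is determined up to scalings of its rows and columns. The action is generated by the row permutations, the column permutations, the Cremona involution
$$J:\ x_{ij}\mapsto 1/x_{ij},\tag{1.2}$$
and the exchange of the first coordinate point with the first row. Up to scalings, the latter is
$$\pi:\ x_{11}\mapsto -x_{11},\qquad x_{ij}\mapsto x_{ij}-x_{i1}x_{1j}/x_{11}\quad(i,j\ge2),\tag{1.3}$$
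with the other entries fixed. Let $\Gamma$ be the group of birational maps generated by these operations and the scalings.

Condition (1.1) says that $a,b\ge4$ and $\max(a,b)\ge6$. Transposition, which is the Gale transform, commutes with $J$ and $\pi$. We may therefore assume throughout that
$$a\ge6,\qquad b\ge4.\tag{1.4}$$

To handle indeterminacy we use regular open sets, that is, sets equal to the interior of their closure. On a smooth irreducible variety, intersection with a nonempty Zariski open subset gives a bijection between the regular open sets of the two spaces. Thus birational maps act on regular open sets, and we may transfer such a set to any smooth birational model. If $U$ is invariant under $g$, and $g$ is a local isomorphism at a point $z$ of the model, then
$$z\in U\iff g(z)\in U.\tag{1.5}$$

We shall prove the following statement:
$$\textit{A nonempty }\Gamma\textit{-invariant regular open set of matrices is the whole space.}\tag{1.6}$$
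This implies the theorem. Indeed, given a nonempty open set $D$, consider the open set of all $z$ at which some $g\in\Gamma$ is a local isomorphism with $g(z)\in D$. The interior of its closure is invariant, so by (1.6) it is dense. Letting $D$ run through a countable basis, we obtain a residual set of points with dense orbit.

The proof of (1.6) rests on the decomposition
$$x=\begin{pmatrix}A& v_j\\ u_i& c_{ij}\end{pmatrix},\qquad 5\le i\le a,\quad 5\le j\le b.\tag{1.7}$$
Here $A$ is a $4\times4$ *block*, the *extra rows* $u_i$ and *extra columns* $v_j$ have four components, and the *corners* $c_{ij}=x_{ij}$ are scalars. A *block word* is a product of $J$, $\pi$, and permutations and scalings of the first four rows and columns. Under a block word, the new value of $A$ depends only on $A$, that of $u_i$ on $(A,u_i)$, that of $v_j$ on $(A,v_j)$, and that of $c_{ij}$ on $(A,u_i,v_j,c_{ij})$.

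**Remark 1.1.** Block words realize the affine Weyl group of type $E_7^{(1)}$. Takenawa [14] showed that its action on an extra row reduces, on each quadric of a pencil, to a subgroup of Sakai's elliptic Painlevé system. In these terms, the rows and columns are Painlevé variables, while each corner obeys a projective linear equation driven by one row and one column. The corners are the main obstacle in high dimension, since their number is unbounded and the translation group has only rank 7.

In Section 2 we choose the block so that the rows and columns rotate on elliptic curves. The twisting argument used there goes back to Cantat [3], see also [5]. In Section 3 we describe the accompanying motion of one corner. Section 4 uses these motions to reach matrices with three vanishing entries. Near such a matrix, one reflection changes a single corner at will and almost fixes all other entries, which yields (1.6) for $b\ge5$. Section 5 treats $b=4$, by adapting the two-fibration argument of [1, 3]. Section 6 records some consequences and the remaining questions.

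## 2 The motion of the extra rows and columns

Let $\mathcal A$ be the set of $4\times4$ matrices whose minors are all nonzero. For $A\in\mathcal A$, let $p_1,\dots,p_4$ be the coordinate points of $\mathbb P^3$, let $p_5,\dots,p_8$ be the rows of $A$, and let $X_A$ be the blow-up of these eight points. We regard an extra row as a point of $X_A$, and an extra column as a point of $X_{A^T}$.

The Picard group of $X_A$ has the usual basis $h,e_1,\dots,e_8$. We declare it orthogonal, with $h^2=2$ and $e_i^2=-1$, and we put
$$\delta=2h-e_1-\dots-e_8,\qquad R=\delta^\perp .\tag{2.1}$$
Then $R$ is the root lattice of type $E_7^{(1)}$, with radical $\mathbb Z\delta$.

Each generator other than $J$ induces an isomorphism of blow-ups. If $A,JA\in\mathcal A$, then $J$ induces an isomorphism between the complements of the strict transforms of the six coordinate lines in $X_A$ and $X_{JA}$. On the Picard group it acts as the reflection in $h-e_1-e_2-e_3-e_4$. In this way block words act on $R$ through the faithful reflection representation of the affine Weyl group [7, 14].

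Suppose now that eight points lie on a smooth quartic curve $C$ of genus one. Define a homomorphism $\chi$ to $\operatorname{Pic}C$ by $\chi(h)=\mathcal O_C(1)$ and $\chi(e_i)=\mathcal O_C(p_i)$. It maps $R$ to $\operatorname{Pic}^0C$. We call the points, or their matrix $A$, *admissible of index* $k\ge2$ when
$$\ker(\chi|_R)=\mathbb Z\,k\delta .\tag{2.2}$$
In that case the points are distinct, no four are coplanar, and every quadric through them contains $C$.

Admissibility is preserved by block words. Only $J$ needs comment. It re-embeds $C$ by the class $3h-2(e_1+\dots+e_4)$, and it replaces $p_1,\dots,p_4$ by the residual intersections of $C$ with the opposite coordinate planes, cf. [11, Section 4]. Thus $\chi$ is composed with a reflection, and this reflection fixes $\delta$.

Admissibility is also preserved by transposition. By the residue theorem, the Gale transform consists of the same points on $C$, re-embedded by the class $e_1+\dots+e_8-h$ [8]. The substitution $h\mapsto\sum e_i-h$, $e_i\mapsto e_i$ preserves $R$ and sends $\delta$ to $-\delta$, so (2.2) continues to hold.

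To produce admissible blocks, fix very general points $p_1,\dots,p_7$, and let $p_0$ be the eighth base point of the net of quadrics through them. The smooth quartics cut out by this net form a family of elliptic curves with origin $p_0$, and they sweep out a dense subset of $\mathbb P^3$. For $p_8$ on such a curve $C$ we have
$$\chi(\delta)=\mathcal O_C(p_0-p_8).\tag{2.3}$$
Write $R=R_7\oplus\mathbb Z\delta$, where $R_7$ consists of the classes not involving $e_8$. On a fixed quartic, $\chi$ is injective on $R_7$ for seven very general points. The pairs consisting of a quartic and seven points on it form an irreducible variety, so injectivity also holds for a very general $C$ of our net. For such a $C$, every point $p_8$ of exact order $k\ge 2$ gives (2.2).

Let $T_k\subset\mathbb P^3$ be the surface swept out by the points of exact order $k$. We have just seen that a very general point of any component of $T_k$ gives an admissible configuration. For every $k_0$, the union of the $T_k$ with $k\ge k_0$ is dense. In particular, *admissible blocks are dense in $\mathcal A$.*

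From now on let $A$ be admissible of index $k$. The quadrics through $C$ give a pencil of surfaces of class $\delta$ on $X_A$, four of which are singular. Call a member $S$ *good* if it is smooth and contains no $(-2)$-curve.

All but finitely many members are good. Indeed, for smooth $S$ we have $-K_S=C$ and $\operatorname{Pic}S=\operatorname{Pic}X_A\oplus\mathbb Zh_1$, where $h_1$ is a ruling. A $(-2)$-curve misses $C$, so its class $r$ restricts trivially to $C$. By (2.2), $r$ must involve $h_1$. Since $K_S^\perp/\mathbb Z\delta$ is negative definite, there are only finitely many possibilities for $r$ modulo $k\delta$. Each of them confines $h_1|_C$ to a finite set, and $h_1|_C$ determines the quadric.

The strict transform of a line through two of the $p_i$ has degree zero with respect to $\delta$. If it met a good $S$, it would lie on $S$ as a $(-2)$-curve. Consequently,
$$\textit{block words are isomorphisms near good surfaces, and they preserve goodness.}\tag{2.4}$$

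On a good $S$, the normal bundle of $C$ has order $k$. Hence $|kC|$ is a genus one fibration whose only multiple fiber is $kC$, and all of its fibers are irreducible [4, Section 2]. Since the Euler number is 12, there are between 6 and 12 singular fibers. We call the smooth fibers other than $C$ the *Halphen curves*. They are numerically equivalent to $kC$. As $S$ varies, they fill a Zariski open set $X_A^\circ$, where they are the fibers of a smooth proper map to a surface.

Next, let $w$ be a product of the eight Coxeter generators of the affine Weyl group. It has infinite order, and so does the element obtained from it by transposition. Some power of $w$ acts on $R$ as
$$\alpha\mapsto\alpha+l(\alpha)\delta,\qquad 0\ne l\in\operatorname{Hom}(R,k\mathbb Z),\tag{2.5}$$
and therefore preserves $\chi|_R$. Now $\operatorname{Pic}X_A=R\oplus\mathbb Ze_1$, so $\chi|_R$ determines $\chi$ up to a translation of $C$. Hence it determines the configuration. Following this power of $w$ by a scaling, we obtain a block word $g$ that fixes $A$.

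By (2.4), $g$ permutes the members of the pencil that are not good. They are finite in number and there are at least four, so a power of $g$ preserves every member. On each good $S$ this power permutes the singular fibers. A further power, independent of $S$, then preserves every Halphen curve $F$ and acts on it by a translation $\tau_F$. We replace $g$ by a power having these properties, and acting as in (2.5), on both $X_A$ and $X_{A^T}$.

It remains to see that $\tau_F$ varies. Fix a good $S$. Locally on the base of its fibration, write $F=\mathbb C/(\mathbb Z+\omega\mathbb Z)$ and $\tau_F=\beta_1+\beta_2\omega$. Here $\omega$ and $\tau_F$ are holomorphic, and $\beta_1,\beta_2$ are real-valued and real-analytic.

Suppose a nontrivial integer combination of $\beta_1$ and $\beta_2$ is constant on an open set. After a change of basis, it is $\beta_2$ that is constant. Then $\beta_1$ is real and holomorphic, so it is constant too. By analytic continuation, both are locally constant along all Halphen curves of $S$. In the corresponding real trivializations, $g^N$ is a constant translation. Its derivative is thus bounded uniformly in $N$ on compact sets avoiding $C$ and the singular fibers.

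Take $\alpha\in R$ with $l(\alpha)\ne0$. On $S$ it has zero intersection with each of these irreducible curves, so it is represented by a 2-cycle that avoids them. The integrals of a Kähler form over the $g^N$-images of this cycle are bounded. This contradicts (2.5).

Every nontrivial integer combination of $\beta_1,\beta_2$ is therefore nonconstant, and it avoids any given countable set for almost all $F$. By duality for compact tori we arrive at the following property, valid on $X_A$ and on $X_{A^T}$.

**(T)** *Let $\tau$ be an element of a compact torus. For almost every Halphen curve $F$, the closure of the group generated by $(\tau,\tau_F)$ contains $(0,\tau')$ for all translations $\tau'$ of $F$.*

## 3 The motion of a corner

Consider one extra row $u=(u^1,\dots,u^4)$, one extra column $v=(v^1,\dots,v^4)^T$, and their corner $c$. We first construct a $\mathbb P^1$-bundle on which $c$ moves without singularities. Its base is the smooth variety
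$$\mathcal B=\{(A,u,v):\ A\in\mathcal A,\ u\in X_A,\ v\in X_{A^T}\}.$$

Let $\mathbb C^8$ have coordinates $y_i$ and basis vectors $\varepsilon_i$, and introduce the subspaces
$$K=\{(\xi,A\xi)\},\qquad K_-=\{(\xi,A\xi):u\xi=0\},\qquad K_+=K+\mathbb C\,(0,v).\tag{3.1}$$
Their dimensions are 4, 3 and 5. The corner corresponds to the intermediate subspace
$$\{(\xi,A\xi+sv):\ u\xi+cs=0\}.\tag{3.2}$$
Thus $c$ is an affine coordinate on the bundle of lines in $K_+/K_-$.

On the exceptional divisor $E_i$ of $X_A$ we have $K_-=K\cap\{y_i=0\}$, and there we mark the subspace $K_+\cap\{y_i=0\}$. The exceptional divisors $E'_j$ of $X_{A^T}$ can be numbered so that $K_+=K+\mathbb C\varepsilon_j$ on $E'_j$, and there we mark $K_-+\mathbb C\varepsilon_j$. In terms of $c$, the marked values are
$$\begin{aligned}c&=0&&\text{when $u$ or $v$ is a coordinate point},\\ c&=v^i&&\text{when $u$ is the $i$th row of $A$},\\ c&=u^j&&\text{when $v$ is the $j$th column of $A$}.\end{aligned}\tag{3.3}$$

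Let $\mathcal V$ be the sheaf of sections of $K_+/K_-$ that lie in the marked lines along these sixteen divisors. Near a point on just one divisor $\{s=0\}$, it has a basis $f_1,sf_2$, where $f_1$ spans the marked line. On $E_i\cap E_j'=\{s=s'=0\}$, the two marked lines agree everywhere if $i\ne j$, and nowhere if $i=j$. Accordingly, there is a local basis of the form $f_1,ss'f_2$ or $s'f_1,sf_2$. So $\mathcal V$ is locally free, and we let $\mathcal P\to\mathcal B$ be its bundle of lines. Near a general point of a divisor $\{s=0\}$ with marked value $c_0$, a fiber coordinate on $\mathcal P$ is
$$(c-c_0)/s.\tag{3.4}$$

The generators other than $J$ act on (3.1) and (3.2) by permuting and rescaling the coordinates of $\mathbb C^8$. They respect the markings, so they lift to isomorphisms of $\mathcal P$.

The involution $J$ also lifts, wherever it is an isomorphism of the base. It suffices to check this at the general point of each divisor. Indeed, the fiber map is locally given by a $2\times2$ matrix of regular functions without common factor, and a determinant without zeros in codimension one has no zeros at all. Since (3.3) is symmetric under transposition, only the coordinate planes and exceptional divisors of $X_A$ need attention.

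Near the plane $u^1=0$, write $u=(s,u^2,u^3,1)$. After rescaling the row, the image has $u=(1,s/u^2,s/u^3,s)$ and corner $s/c$. It lies near $E_1$, where the coordinate (3.4) equals $1/c$. This is an invertible Möbius map. The other planes are alike, and since $J$ is an involution we have covered $E_1,\dots,E_4$ as well. Near $E_{4+i}$, the coordinate $\kappa=(c-v^i)/s$ is sent to
$$\frac{1/c-1/v^i}{s}=-\frac{\kappa}{v^i(v^i+s\kappa)},$$
which is again invertible at $s=0$.

Combining this with (2.4), we see that every block word is a local isomorphism of $\mathcal P$ above the points with $A$ admissible, $u\in X_A^\circ$ and $v\in X^\circ_{A^T}$.

Now fix an admissible $A$ of index $k$, and let $g$ be as in Section 2. Let $F_1,F_2\subset X_A$ and $F'\subset X_{A^T}$ be Halphen curves such that $g$ has dense orbits on
$$\mathbb A=F_1\times F_2\times F'.$$
Let $Y\to\mathbb A$ be the pullback of $\mathcal P|_{F_1\times F'}$. Then $g$ is an automorphism of the projective manifold $Y$. Suppose $u\in F_1$ satisfies
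$$u^1=0,\qquad u^2u^3u^4\neq0,\tag{3.5}$$
and let $\tilde u\in F_2$. Define $\Sigma\subset Y$ to be the section $c=0$ over $\{u\}\times\{\tilde u\}\times F'$.

Before the modifications, the section $c=0$ over $\{u\}\times X_{A^T}$ has normal bundle $\mathcal O(1)$. By (3.4), each modification twists it by $-E'_j$ if the marked value is zero, and by $+E'_j$ otherwise. According to (3.3) and (3.5), five marked values are zero and three are not. Therefore
$$\deg T_{Y/\mathbb A}|_\Sigma=k(4-5+3)=2k>0.\tag{3.6}$$
We shall deduce from this positivity that the curves $g^N\Sigma$ fill $Y$ densely.

The rational Néron–Severi group of $Y$ is spanned by $K_Y$ and classes from $\mathbb A$, so $g$ fixes an ample class. The automorphisms fixing an ample class form an algebraic group [12]. After passing to a power of $g$, the Zariski closure $G$ of $\langle g\rangle$ is thus a connected commutative algebraic group. It maps onto the translation group of $\mathbb A$, and the kernel $H$ acts faithfully on a fiber $Y_0\cong\mathbb P^1$.

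Since $H$ has finitely many components, $\pi_1(G)$ has finite-index image in $\pi_1(\mathbb A)$. So the maximal compact subgroup of $G$ already maps onto the translation group. Choose a compact real torus $\mathbb K\subset G$ that maps onto it with finite kernel. If $\langle g\rangle$ has compact closure, we choose $\mathbb K$ inside this closure.

The map $\mathbb K\times Y_0\to Y$, $(\kappa,y)\mapsto\kappa y$, is a finite covering. The preimage $\tilde\Sigma$ of $\Sigma$ is a closed oriented surface, and $T_{Y/\mathbb A}$ lifts to the pullback of $TY_0$. By (3.6), the projection
$$\tilde\Sigma\to Y_0\tag{3.7}$$
has positive degree. In particular it is onto, so $\mathbb K\Sigma=Y$. If $\langle g\rangle$ has compact closure, the density follows.

Otherwise, write $g=\kappa\eta$ with $\kappa\in\mathbb K$ and $\eta\in H$. The powers of $\kappa$ are dense in $\mathbb K$, and $\eta$ is parabolic or loxodromic on $Y_0$. Hence there is a point $y_\infty$ such that $\eta^{-N}y\to y_\infty$ as $N\to\infty$, for all $y$ with at most one exception. Being commutative, $H$ fixes $y_\infty$, so $Gy_\infty$ is an algebraic section of $Y$. This section cannot contain $\Sigma$, because (3.7) is onto.

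The fiber of (3.7) over $y_\infty$ is therefore finite, and one of its points $(\kappa_0,y_\infty)$ has nonzero local degree. Every neighborhood of this point is mapped onto a neighborhood of $y_\infty$. For each non-exceptional $y$ we can thus find $\kappa_N\to\kappa_0$ with $\kappa_N\eta^{-N}y\in\Sigma$. Then
$$\kappa^N\kappa_N\,y\in g^N\Sigma,$$
and these points accumulate on all of $\mathbb Ky$. The density follows in this case too. We have shown:
$$\textit{Every nonempty }g\textit{-invariant open subset of }Y\textit{ meets }\Sigma.\tag{3.8}$$

## 4 The case of at least five columns

Assume $a\ge6$ and $b\ge5$. Let $U$ be a nonempty $\Gamma$-invariant regular open set, and let $V$ be the complement of its closure. Then $V$ is invariant and regular open as well. Suppose, with a view to a contradiction, that some line parallel to the $x_{65}$-axis meets both $U$ and $V$.

Let $\mathcal Z$ be the smooth variety of all tuples $(A,(u_i),(v_j),(c_{ij}))$, where $A\in\mathcal A$, $u_i\in X_A$, $v_j\in X_{A^T}$, and $c_{ij}$ lies in the fiber of $\mathcal P$ over $(A,u_i,v_j)$. Consider the matrices with $A\in\mathcal A$ whose extra rows and columns are nonzero and differ from the blown-up points. Modulo scalings of the extra rows and columns, they form a Zariski open subset of $\mathcal Z$. We may thus regard $U$ and $V$ as regular open subsets of $\mathcal Z$.

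Let $\mathcal Z^-$ be obtained from $\mathcal Z$ by omitting $c_{65}$, and let $O\subset\mathcal Z^-$ be the intersection of the projections of $U$ and $V$. It is open, and by our supposition it is nonempty.

Choose $z\in O$ such that $A$ is admissible and all $u_i$ and $v_j$ lie on Halphen curves. Denote the curves through $u_5,u_6,v_5$ by $F_1,F_2,F'$. Applying (T) three times, we can arrange that $g$ has dense orbits on their product, and that the three curves are general.

The strict transform of the plane $u^1=0$ has class $h-e_2-e_3-e_4$, so it meets every Halphen curve, with intersection number $k$. A general Halphen curve avoids any prescribed finite union of curves. Hence both $F_1$ and $F_2$ contain points satisfying (3.5). We use these as the points $u$ and $\tilde u$ in the definition of $\Sigma$.

Let $Z\subset\mathcal Z^-$ consist of the points having the same block as $z$, and having each row and column on the same Halphen curve as in $z$. By Section 3 and (1.5), the set $O\cap Z$ is invariant under $g$. The projection
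$$Z\to Y,\qquad z'\mapsto(u_5,u_6,v_5,c_{55}),$$
is open and equivariant. By (3.8), the image of $O\cap Z$ meets $\Sigma$ in a nonempty open subset of $\Sigma$.

We choose a general point of this subset and lift it to $O$. We then perturb the remaining rows, columns and corners to general values. Over the resulting point of $O$, both $U$ and $V$ have nonempty open fibers, so we can pick finite nonzero values of $c_{65}$ in each. This gives matrices $x\in U$ and $x'\in V$ that differ only in the entry $(6,5)$ and satisfy
$$x_{51}=x_{61}=x_{55}=0,\tag{4.1}$$
all other entries being nonzero.

Now let $\sigma\in\Gamma$ be the conjugate of $J\pi J$ by the exchange of rows 1 and 5. By (1.2) and (1.3), it changes the sign of $x_{51}$, fixes the rest of row 5 and column 1, and acts on the other entries by
$$\frac1{x_{ij}}\ \mapsto\ \frac1{x_{ij}}-\frac{x_{51}}{x_{i1}x_{5j}}.\tag{4.2}$$
Put $t=1/x_{65}-1/x'_{65}\ne0$. Let $x(\epsilon)$ be obtained from $x$ by replacing the three zeros (4.1) with
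$$x_{51}=t\epsilon^2,\qquad x_{61}=x_{55}=\epsilon .\tag{4.3}$$
The correction term in (4.2) then equals $t$ for $(i,j)=(6,5)$, and it is $O(\epsilon)$ for all other $(i,j)$. Therefore
$$x(\epsilon)\to x,\qquad \sigma(x(\epsilon))\to x'\qquad(\epsilon\to0).\tag{4.4}$$
For small $\epsilon\ne0$, the map $\sigma$ is a local isomorphism at $x(\epsilon)\in U$. It follows that $\sigma(x(\epsilon))\in U\cap V$, which is absurd.

So no line parallel to the $x_{65}$-axis meets both sets. The union of those lines that meet $U$ is open and misses $V$. It thus lies in the interior of the closure of $U$, which is $U$. By the row and column permutations, the same holds for every coordinate axis. Hence $U$ is the whole space, and (1.6) is proved for $b\ge5$.

## 5 The case of four columns

There remains the case of $n\ge10$ points in $\mathbb P^3$, where there are no corners. We regard $U$ as a regular open subset of $(\mathbb P^3)^n$, and we use two blocks,
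$$I=(p_1,\dots,p_7,p_8),\qquad I'=(p_1,\dots,p_7,p_9).$$
Call $p=(p_1,\dots,p_{n-1})$ *suitable* when the following hold: its points are distinct, $I$ and $I'$ are admissible with different indices $k$ and $k'$, and for each block the remaining points lie on Halphen curves of that block.

We first check that suitable tuples are dense. Fix very general $p_1,\dots,p_7$ and indices $k\ne k'$, both at least 2. Let $p_8$ be very general in a component of $T_k$, and let $C$ be the quartic through $I$. A component $T$ of $T_{k'}$ does not contain $C$, but it meets $C$ at a point of order $k'$. This point differs from $p_1,\dots,p_7$, since it completes them to an admissible configuration. It differs from $p_8$ since $k\ne k'$. So on $X_I$ the strict transform of $T$ has positive intersection with $C$, and hence with the Halphen curves. Thus it meets the Zariski open set $X_I^\circ$.

The same argument applies with $p_8$ and $p_9$ interchanged. Take $(p_8,p_9)$ generic in a component of $T_k\times T_{k'}$, over a countable algebraically closed field of definition for $p_1,\dots,p_7$. Each of the two points is then generic over the other, so that $p_9\in X_I^\circ$ and $p_8\in X_{I'}^\circ$. As the indices vary, such pairs are dense. Adding general points $p_{10},\dots,p_{n-1}$, we obtain a dense set of suitable tuples.

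Fix a suitable $p$, and let $f$ be the indicator function of the open set
$$U_p=\{q\in\mathbb P^3:(p,q)\in U\}.$$
Apply (T) for the block $I$, taking for $\tau$ the translation by which $g$ moves $(p_9,\dots,p_{n-1})$. For almost every Halphen curve $F$ and all $q,q'\in F$, the $g$-orbit of $(p,q')$ accumulates at $(p,q)$. By (1.5) and (2.4), $f$ is constant on such an $F$, away from the exceptional divisors. The same holds for the block $I'$.

Let $\theta$ and $\theta'$ be nonzero rational vector fields tangent to the two families of Halphen curves. On a Zariski open set we then have, in the sense of distributions,
$$\theta f=\theta'f=[\theta,\theta']f=0.\tag{5.1}$$

These three fields are generically independent. To see this, let $Q$ be the quadric through $p_1,\dots,p_9$, which is good for both blocks. If the fields were everywhere dependent, there would be an irreducible surface $D\ne Q$ swept out by curves of each family. When $\theta$ and $\theta'$ are parallel, this is clear. Otherwise they span an integrable plane field, and we let $D$ be swept out by the $I'$-curves that meet one general $I$-curve. This surface contains a piece of a leaf, so it is tangent to $\theta$ as well.

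On $X_I$ the surface $D$ misses the general Halphen curve. Hence the strict transform of any component $\gamma$ of the curve $D\cap Q\subset\mathbb P^3$ lies in a fiber of the Halphen fibration on the blown-up quadric. The fibers are irreducible, so $\gamma$ is either the quartic through $I$ or a curve of degree $4k$. Likewise, it is either the quartic through $I'$ or a curve of degree $4k'$. Since $k$, $k'$ and $1$ are distinct, the two quartics must coincide. This contradicts $p_9\in X_I^\circ$.

Since $f$ is real, (5.1) now shows that $df=0$ on a Zariski open set, which is connected. Thus $U_p$ is empty or dense for every suitable $p$. Let $\Omega$ be the projection of $U$ to the first $n-1$ factors. Suitable tuples are dense in $\Omega$, so the closure of $U$ contains $\Omega\times\mathbb P^3$. Regularity gives
$$U=\Omega\times\mathbb P^3 .\tag{5.2}$$
By symmetry, membership in $U$ is independent of each of the $n$ points. This establishes (1.6) for $b=4$ and completes the proof of the theorem.

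## 6 Some complements

Assume (1.1). A continuous $W$-invariant map from the Cremona general configurations to a Hausdorff space is constant, since it is constant on a dense orbit. The same is true of an invariant meromorphic function. Moreover, a dense orbit visits every open set infinitely often, so the action has no domain of discontinuity.

Each generator of $W$ induces an isomorphism in codimension one between the blow-ups of Cremona general configurations [7]. Hence a residual set of configurations $p$ have the following property: the configurations whose blow-up is isomorphic in codimension one to the blow-up of $p$ are dense in the configuration space.

As for the excluded pairs, eight general points of $\mathbb P^3$ lie on a unique elliptic quartic. Its $j$-invariant is a nonconstant rational invariant of the action, so no orbit is dense for $(m,n)=(3,8)$.

The pairs $(3,9)$, $(4,9)$ and $(4,10)$ correspond to $5\times4$, $4\times5$ and $5\times5$ matrices, and the first two are equivalent by transposition. Both of our arguments need two extra rows. In Section 4 they carry the zeros (4.1), and in Section 5 they supply the second block and the moving point. We therefore leave these three cases open. Finally, the theorem concerns Baire category over $\mathbb C$. It does not assert that Lebesgue almost every orbit is dense, and it does not cover real configurations.
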